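# ON GRAPHS WITH SPARSE EIGENFUNCTION TRIPLE PRODUCTS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We consider connected graphs of bounded degree whose Laplacian has an orthonormal eigenbasis in which every product of two basis elements has a bounded number of terms. We show that such a graph has a cover of bounded degree on which an abelian group acts freely with a bounded number of orbits, and that the passage to a cover cannot be avoided. This settles a problem of Schildkraut and Speciel, who treated products with two terms for graphs of odd order, and gives a discrete counterpart of the flatness theorem of Greilhuber and Speciel.

## Introduction

The question of what the triple products of Laplace eigenfunctions reveal about the underlying space has recently been taken up for manifolds and for graphs. Schildkraut and Speciel [9] call an orthonormal eigenbasis an *$N$-product eigenbasis* if the product of any two of its elements is a linear combination of at most $N$ of its elements. They proved that the closed connected manifolds with a 2-product eigenbasis are the flat tori. Greilhuber and Speciel [5] then showed that an $N$-product eigenbasis exists for some $N$ exactly when the manifold is flat. By Bieberbach's theorem this means that it is finitely covered by a flat torus.

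For graphs only the case $N=2$ has been treated: a large connected graph of bounded degree and odd order with a 2-product eigenbasis is a Cayley graph or a Cayley sum graph of an abelian group [9, Theorem 1.10]. Schreier graphs of groups with an abelian normal subgroup of bounded index have $N$-product eigenbases with bounded $N$ [9, Example 2.6]. Problem 1.13 of [9] asks for a proof that all large connected graphs of bounded degree with an $N$-product eigenbasis are of this kind.

We show that this assertion is false, but that it becomes true after passing to a cover. A *cover* is a map of graphs $p:\tilde G\to G$ with $\Delta(f\circ p)=(\Delta f)\circ p$ for all functions $f$. Thus edges lift uniquely, and an edge of $\tilde G$ may be collapsed to a point, as when a cycle is folded onto a path. Our main result is Theorem 5.3: a connected graph of maximum degree at most $d$ with an $N$-product eigenbasis has a cover of degree at most $C(N,d)$ on which an abelian group acts freely with at most $C(N,d)$ orbits.

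Section 1 contains the counterexample, a grid on the Klein bottle with $N=d=4$. In Section 2 we pass to an ultraproduct and select finitely many test functions. With their help we show in Section 3 that a generic component of the ultraproduct has polynomial growth and is almost transitive. The main step is in Section 4. The equation saying that evaluation at a vertex is multiplicative is quadratic on one side and linear on the other, and this bounds the poles of all its solutions at once. In Section 5 we return to finite graphs and construct the cover from Puiseux expansions.

The proof in [5] rests on Egorov's theorem and eigenfunctions of high frequency. These are not available on a graph of bounded degree, and our argument is algebraic instead. The combination of ultraproducts with structure theorems for polynomial growth is familiar from the theory of approximate groups [1]. As there, it gives no explicit constant. We also do not determine which quotients of a given $\tilde G$ have an $N$-product eigenbasis.

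*Notations.* The graph $G$ is finite, simple and connected, with vertex set $X$ and maximum degree at most $d$. The ball of radius $\rho$ about $x$ is $X(x,\rho)$. We put $e=d+1$ and $A=eI-\Delta$. This is the adjacency matrix of $G$ made $e$-regular by adding loops, and $A^j(x,y)>0$ exactly when $y\in X(x,j)$. We denote by $B$ a real $N$-product eigenbasis, with $1\in B$, and write
$$A\phi=\lambda(\phi)\phi,\qquad \phi\phi'=\sum_{i=1}^N c_i(\phi,\phi')\,m_i(\phi,\phi')\qquad(m_i(\phi,\phi')\in B).$$
A function is *$j$-sparse* if it is a linear combination of at most $j$ elements of $B$. In Schreier graphs we ignore loops and multiplicities of edges.

## 1. The Klein bottle

For $m\ge5$ let $\Pi$ be the group of automorphisms of the square grid $\mathbf Z^2$ generated by $(x,y)\mapsto(x+m,-y)$ and $(x,y)\mapsto(x,y+m)$. Its nontrivial elements move every point by at least $m$. Hence $G(m)=\Pi\backslash\mathbf Z^2$ is a simple 4-regular graph.

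Let $u$ and $w$ run through the bases of sines and cosines on $\mathbf Z/2m$ and $\mathbf Z/m$. Then $u(x+m)=\pm u(x)$ and $w(-y)=\pm w(y)$. The products $u(x)w(y)$ for which the two signs agree form an orthogonal eigenbasis of $G(m)$. By the addition formulas it is, after normalization, a 4-product eigenbasis.

**Lemma 1.1** *Let $\Gamma$ be a group of permutations of $\mathbf Z^2$ whose Schreier graph for a finite symmetric generating set is the square grid. If $\Gamma$ has an abelian normal subgroup $\Gamma_0$ of index at most $F$, then $\Gamma$ commutes with a translation by $(M,0)$, where $M\geq1$ is bounded in terms of $F$.*

*Proof.* Let $\Gamma$ act on the right. The Schreier generators of $\Gamma_0$ and their conjugates give a conjugation invariant generating set $\Sigma$ of words of length at most $4F$. Fix a vertex $v$ and let $P$ be the quotient of $\Gamma_0$ acting simply transitively on $v\Gamma_0$. The growth function $\beta$ of $(P,\Sigma)$ and the growth function $\beta_0$ of the grid satisfy
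$$F^{-1}\beta_0(l)\le\beta(l)\le\beta_0(4Fl).$$
So $P$ has rank 2, and its torsion subgroup has order $\tau\le16F^2$.

If $\gamma\in\Gamma$ fixes a point of $v\Gamma_0$, it acts on $P$ by conjugation, and its fixed points in $v\Gamma_0$ form a coset of $P^\gamma$. If $P^\gamma$ has finite index, then $\gamma$ acts trivially modulo torsion, so that $P^\gamma\supseteq\tau P$.

Given $l$, choose $w\in v(\tau P)$ outside the finitely many cosets of infinite index arising from words of length at most $2l$. Every such word that fixes $w$ fixes all of $v(\tau P)$. Thus $w\gamma\mapsto v\gamma$ is a well defined surjection between balls of radius $l$. These balls have the same size, so it is a bijection. Consequently a word of length at most $l$ fixing $v$ fixes $w$, and hence fixes $v(\tau P)$ pointwise.

Since $l$ is arbitrary, $\Gamma_v\subseteq\Gamma_{va}=a^{-1}\Gamma_va$ for all $a\in\Gamma_0$ with image in $\tau P$. Replacing $a$ by $a^{-1}$ gives equality. Therefore $v\gamma\mapsto va\gamma$ is an automorphism of the grid commuting with $\Gamma$. These automorphisms have at most $F\tau^3$ orbits, so they form a subgroup of index at most $8F\tau^3$ in the automorphism group of the grid. ∎

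**Theorem 1.2** *Let $F$ be given and let $m$ be a sufficiently large power of 2. Then $G(m)$ is not a Schreier graph of any group with an abelian normal subgroup of index at most $F$.*

*Proof.* Suppose that it is. We may assume that the group acts faithfully. Each generator lifts uniquely to a permutation of $\mathbf Z^2$ that moves points by at most 1, and the lift commutes with $\Pi$. Let $\Gamma$ be generated by the lifts.

The inverse image in $\Gamma$ of the abelian subgroup is generated by words of length less than $2F$. Their commutators move points by less than $8F$ and induce the identity on $G(m)$. They are therefore trivial, and Lemma 1.1 applies.

So $\Gamma$ commutes with the translations by $(M,0)$ and $(2m,0)$. As $\gcd(M,2m)$ divides $m$, it commutes with the translation by $(m,0)$, and then with the reflection $(x,y)\mapsto(x,-y)$. Every generator thus preserves the axis $y=0$, although the grid has edges leaving this axis. ∎

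## 2. Test functions

**Lemma 2.1** *A $j$-sparse function $f$ that vanishes on a ball $X(x,jN-1)$ is zero.*

*Proof.* For $\phi\in B$ the function $f\phi$ is annihilated by a monic polynomial in $A$ of degree $jN$. The numbers $A^l(f\phi)(x)$ vanish for $l<jN$, hence for all $l$. Since $B$ is a basis, $A^l(x,y)f(y)=0$ for all $l$ and $y$. ∎

**Lemma 2.2** *If $f\ne0$ is supported on at most $D$ vertices, then $\langle f,\phi\rangle\ne0$ for at least $c|X|$ elements $\phi\in B$, where $c=c(N,d,D)>0$.*

*Proof.* Let $f$ be $j$-sparse and $f(y)\neq0$. Multiplying by at most $D$ factors $\phi-\phi(y')$ we see that $\delta_y$ is $(N+1)^Dj$-sparse. The same holds for $A^{N-1}\delta_y$, whose support is $X(y,N-1)$. Repeating the argument, each $\delta_z$ with $z$ in this ball is $O(j)$-sparse. So only $O(j)$ elements of $B$ are nonzero somewhere on the ball. By Lemma 2.1 all of them are. ∎

From now on we fix a sequence $(G_n,X_n,B_n)$ with the same $N,d$ and with $|X_n|\to\infty$. We also fix a nonprincipal ultrafilter, to which the words "almost all $n$" refer. Let $(X,B,L)$ be the ultraproduct of the structures $(X_n,B_n,\mathbf C)$, equipped with $A$, $\lambda$, $c_i$, $m_i$ and evaluation. We use Łoś's theorem, $\aleph_1$-saturation and countable elementary substructures as in [3], and give $B$ the Loeb probability measure.

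The field $L$ is algebraically closed. The finite $L$-linear combinations of elements of $B$ form an $A$-stable algebra $\mathcal A$ of functions on $X$. The components of $X$ are countable graphs. We fix one of them, $H_0$.

We call $\mathcal T\subset B$ a *$\rho$-test set* for a component if, for each ball $Y$ of radius $\rho$ in that component, the restrictions of the elements of $\mathcal T$ span $L^Y$.

**Lemma 2.3** *For every $\rho$ there is a finite $\rho$-test set for $H_0$.*

*Proof.* Take a countable elementary substructure $(X_1,B_1,k_1)$ containing $H_0$. Fix $x_0\in H_0$, and for $g\in B$ let $v_g$ be the restriction of $g$ to $X(x_0,N^2+N)$.

Let $t\in B_1$. By Lemma 2.1 the condition $q(A)(gt)=0$ on a monic polynomial $q$ of degree $N$ can be tested on $X(x_0,N^2-1)$. It is therefore a solvable linear system over $k_1(v_g)$. A solution determines recursively all the numbers
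$$A^j(gt)(x_0)=\sum_yA^j(x_0,y)\,t(y)\,g(y).$$
The restrictions of the elements of $B_1$ span the functions on each finite subset of $H_0$. Hence $g(y)\in k_1(v_g)$ for all $y\in H_0$. For the same reason, a $k_1$-isomorphism carrying $v_g$ to $v_{g'}$ carries each $g(y)$ to $g'(y)$.

Partition $B$ into countably many measurable classes $B_{\mathfrak p}$ according to the ideal $\mathfrak p$ of $v_g$ over $k_1$. For finite $Y\subset H_0$ let $W_{\mathfrak p}(Y)$ be the smallest subspace of $L^Y$ defined over $k_1$ that contains $g|_Y$. We have just seen that it is the same for all $g\in B_{\mathfrak p}$.

Let $B_{\mathfrak p}\neq\emptyset$ and let $k'\supset k_1$ be a countable subfield of $L$. By elementarity the points $v_g$, $g\in B_1$, that lie on the variety of $\mathfrak p$ are Zariski dense in it. By saturation there is therefore $g\in B_{\mathfrak p}$ with $k_1(v_g)$ linearly disjoint from $k'$ over $k_1$. For every $Y$ the vector $g|_Y$ then lies in no proper subspace of $W_{\mathfrak p}(Y)$ defined over $k'$. Choosing $D$ such elements in succession, we get elements of $B_{\mathfrak p}$ that span $W_{\mathfrak p}(Y)$ simultaneously for all $Y$ with $|Y|\le D$.

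Let $D$ bound the size of a ball of radius $\rho$. Make this choice for finitely many classes of total measure greater than $1-c(N,d,D)$. A linear form on $L^Y$ that annihilates all the chosen elements annihilates these classes. It is zero by Lemma 2.2. ∎

Let $\mathbb T$ be the $e$-regular tree, with a root $o$. A *frame* is a map $\omega:\mathbb T\to X$ that sends exactly $A(\omega(u),y)$ neighbours of each $u$ to each $y\in X$. The group $\operatorname{Aut}\mathbb T$ is transitive on the frames in a given component, and the stabilizer of $o$ is transitive on those with given $\omega(o)$. Let $\hat{\mathcal A}$ be the $L$-algebra generated by the functions $\omega\mapsto\phi(\omega(u))$, for $\phi\in B$ and $u\in\mathbb T$.

**Lemma 2.4** *If $0\ne h\in\hat{\mathcal A}$, then every vertex of $X$ is within a bounded distance of the set $\{\omega(o):h(\omega)\ne0\}$.*

*Proof.* By Lemma 2.1 it suffices to show that the average of $|h|^2$ over the stabilizer of $o$, as a function of $\omega(o)$, belongs to $\mathcal A$.

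Let $v\in\mathbb T$ have parent $u$. We claim that the average of a monomial over the automorphisms of the subtree below $v$, where the monomial involves only vertices of this subtree, has the form $F(\omega u,\omega v)$ with $F\in\mathcal A\otimes\mathcal A$. By induction on the depth we only have to symmetrize a product $\prod_wF_w(\omega v,\omega w)$ over the children $w$ of $v$. The result is a polynomial in sums of the form
$$\sum_wF(\omega v,\omega w)=((1\otimes A)F)(\omega v,\omega v)-F(\omega v,\omega u).$$
This proves the claim. At the root the same computation applies without the last term. ∎

## 3. The generic graph

Fix a countable elementary substructure $(X_0,B_0,k)$ containing, for each $\rho$, a test set from Lemma 2.3. Let $\hat{\mathcal A}_0\subset\hat{\mathcal A}$ be the $k$-algebra defined by $B_0$.

By a *term* $\Phi(\omega;\phi,\phi')$ we mean an $L$-valued expression formed from two variables $\phi,\phi'\in B$ and constants in $B_0\cup k$ by means of $m_i$, $c_i$, $\lambda$, evaluation at points $\omega(u)$, and ring operations. There are countably many terms. We call a frame $\omega$ *generic* if every term $\Phi$ has the following property.

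> If $\Phi(\omega;\phi,\phi')=0$ for all $\phi,\phi'\in B_0$, then there is $h\in\hat{\mathcal A}_0$ with $h(\omega)\ne0$ such that $h\,\Phi(\,\cdot\,;\phi,\phi')=0$ for all $\phi,\phi'\in B_0$.

By elementarity the last identity then holds for all $\phi,\phi'\in B$.

To construct a generic frame, enumerate the terms and put $h_0=1$. Let $h_{i+1}=h_i\Phi_i(\,\cdot\,;\phi,\phi')$ if this is nonzero for some $\phi,\phi'\in B_0$, and $h_{i+1}=h_i$ otherwise. By saturation there is a frame at which no $h_i$ vanishes, and it is generic.

Let $H$ be the component of a generic frame $\omega$. All frames in $H$ are generic, since $\operatorname{Aut}\mathbb T$ permutes the terms. The terms $\phi(\omega u)-\phi(\omega u')$ show that $B_0$ separates the vertices of $H$.

Moreover, our test sets for $H_0$ are test sets for $H$. Otherwise the maximal minors of a test matrix would vanish on some set of distinct vertices in a ball. By genericity this would persist wherever some nonzero $h$ does not vanish. Multiplying $h$ by functions that separate these vertices, we may assume that they also remain distinct there. By Lemma 2.4 the same failure would occur in $H_0$.

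### 3.1. Two modules

Let $g_1,\dots,g_l$ be the $N$-test set. For $\phi\in B_0$ let $\sigma(\phi)\in k^w$ consist of $\lambda(\phi)$ and the coefficients of the polynomials
$$q_{\phi,j}(U)=\prod_{i=1}^N\bigl(U-\lambda(m_i(\phi,g_j))\bigr),\qquad 1\le j\le l.$$
The functions $B_0\to L$ form a module over the polynomial ring $L[\sigma]$ in $w$ variables. For $y\in H$ put $\psi_y(\phi)=\phi(y)$, and let $Q$ be the submodule generated by all $\psi_y$. The $\psi_y$ define distinct characters of the $k$-algebra spanned by $B_0$, so they are linearly independent over $L$.

**Lemma 3.1** *For any $x\in H$ the module $Q$ is generated by the $\psi_z$ with $z\in X(x,N-1)$. The graph $H$ has polynomial growth.*

*Proof.* Consider the equations $q_{\phi,j}(A)(\phi g_j)(x)=0$. Their leading terms are
$$\sum_yA^N(x,y)\,g_j(y)\,\psi_y(\phi).$$
Since the $g_j$ form a test set, we can solve for each $\psi_y$ with $y\in X(x,N)$. This expresses it through the $\psi_z$, $z\in X(x,N-1)$, with coefficients of degree at most one in $\sigma$. Moving along a geodesic, we express each $\psi_y$ with $y\in X(x,\rho)$ through the same generators with coefficients of degree at most $\rho$. Linear independence gives $|X(x,\rho)|=O(\rho^w)$. ∎

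On $B_0\times B_0$ we use the parameters
$$s(\phi,\phi')=\bigl(\sigma(\phi),\sigma(\phi'),\sigma(m_1(\phi,\phi')),\dots,\sigma(m_N(\phi,\phi'))\bigr).$$
For $\ell,\ell'\in Q$ define functions on $B_0\times B_0$ by
$$\mu(\ell\otimes\ell')(\phi,\phi')=\ell(\phi)\ell'(\phi'),\qquad(\partial_i\ell)(\phi,\phi')=c_i(\phi,\phi')\,\ell(m_i(\phi,\phi')).$$
The map $\mu$ is injective on $Q\otimes_LQ$. The images of $\mu$ and of the $\partial_i$ generate a finitely generated $L[s]$-module $Q'$. A function $\ell\in Q$ is multiplicative if and only if
$$\mu(\ell\otimes\ell)=\sum_{i=1}^N\partial_i\ell.\tag{3.1}$$

### 3.2. Symmetries

A *symmetry* consists of some $\gamma\in\operatorname{Aut}(L/k)$ and $\gamma$-semilinear automorphisms of $Q$ and $Q'$ that commute with the variables $\sigma,s$ and with the maps $\mu,\partial_i$.

**Lemma 3.2** *If a symmetry $\Theta$ carries some $\psi_x$ to some $\psi_{x'}$, then there is $\alpha\in\operatorname{Aut}H$ with $\Theta\psi_y=\psi_{\alpha y}$ for all $y$.*

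*Proof.* By (3.1) the $\Theta\psi_y$ are distinct characters. Applying $\Theta$ to $\lambda\psi_x=\sum_yA(x,y)\psi_y$ gives
$$\sum_yA(x,y)\,\Theta\psi_y=\sum_{y'}A(x',y')\,\psi_{y'}.$$
By independence of characters $\Theta$ matches the neighbours of $x$ with those of $x'$. The assertion follows because $H$ is connected. ∎

Let $\mathcal G\subset\operatorname{Aut}H$ be the group of automorphisms obtained in this way.

**Lemma 3.3** *The generic frame $\omega$ can be chosen so that $\mathcal G$ has finitely many orbits on $H$.*

*Proof.* Each generic frame provides the generators $\psi_{\omega(u)}$ of $Q$, where $u$ has distance less than $N$ from $o$. Applying $\mu$ and the $\partial_i$ gives generators of $Q'$. Consider the two modules of relations and their reduced Gröbner bases for fixed graded orders.

By the ascending chain condition we can choose $\omega$ so that the pair of initial modules is maximal among generic frames. Among the generic frames with this pair, choose one for which the field $K$ generated over $k$ by the coefficients of the two bases has minimal transcendence degree.

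The relations are defined by linear equations whose coefficients are values at $\omega$ of elements of $\hat{\mathcal A}_0$. Hence the coefficients of the bases have the form $h_j(\omega)/h(\omega)$ with $h_j,h\in\hat{\mathcal A}_0$. By genericity we can multiply $h$ and the $h_j$ by a common factor so that, whenever $h(\omega')\ne0$, the numbers $h_j(\omega')/h(\omega')$

- define relations for $\omega'$, and
- satisfy all polynomial equations over $k$ that they satisfy at $\omega$.

Let such an $\omega'$ be generic. By maximality these relations are its reduced Gröbner bases. By minimality their coefficients satisfy no further equations. So some $\gamma\in\operatorname{Aut}(L/k)$ carries the presentations attached to $\omega$ to those attached to $\omega'$.

If $\omega'$ lies in $H$, this defines a symmetry with $\psi_{\omega(o)}\mapsto\psi_{\omega'(o)}$. By Lemmas 3.2 and 2.4, every vertex of $H$ is within a bounded distance of the orbit $\mathcal G\omega(o)$. ∎

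We keep this $\omega$ and the field $K$. We need the following theorem, proved by Trofimov [10] for transitive graphs; in general it follows from the theorems of Losert [8] and Gromov [6]. *If a connected locally finite graph has polynomial growth and its automorphism group has finitely many orbits, then this group has a compact open normal subgroup $\mathcal K$ with finitely generated virtually nilpotent quotient.*

We call the $\mathcal K$-orbits in $H$ *blocks* and denote their set by $\mathcal B$. Blocks have bounded diameter and bounded size, say at most $m$. Put $\Psi_b=\sum_{y\in b}\psi_y$; we use the same symbol for the sum over $b$ of any function in $\mathcal A$. The number $n_{bb'}=\sum_{y\in b}A(y,y')$ does not depend on $y'\in b'$, so that
$$\Psi_b(Af)=\sum_{b'}n_{bb'}\Psi_{b'}(f).\tag{3.2}$$
Let $\Gamma$ be a torsion-free nilpotent subgroup of finite index in the image of $\mathcal G$ in $\operatorname{Aut}H/\mathcal K$. It is finitely presented and acts freely on $\mathcal B$ with finitely many orbits.

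## 4. Bounding the poles

The presentations of Lemma 3.3 give $K$-forms $Q_K$ and $Q'_K$, on which $\mu$ and the $\partial_i$ are defined. Each $\gamma\in\operatorname{Aut}(L/K)$ defines a symmetry fixing $\psi_{\omega(o)}$, and hence an element of the stabilizer of $\omega(o)$ in $\operatorname{Aut}H$. This stabilizer has finite orbits and finite image modulo $\mathcal K$. Thus every $\psi_y$ is defined over $\bar K$, and all the $\Psi_b$ are defined over one finite extension of $K$. We replace $K$ by this extension.

In the next two lemmas $\sigma$ may be any finite list of variables.

**Lemma 4.1** *Let $\sigma$ be a map from a set to $k^w$, and let $P$ be a finitely generated $K[\sigma]$-module of $L$-valued functions on this set. Then $P$ embeds in $K\otimes_kE$ for a finitely generated $k[\sigma]$-module $E$.*

*Proof.* Let $V\subset k^w$ be the Zariski closure of the image under $\sigma$ of the union of the supports of the elements of $P$. We use Noetherian induction on $V$.

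For each irreducible component $V_i$, the image $P_i$ of $P$ in its generic fibre over $K\otimes_kk[V_i]$ is finitely generated and torsion-free. It therefore embeds in a free module of finite rank over this domain.

The kernel $P_0$ of $P\to\bigoplus P_i$ is annihilated by a polynomial that vanishes on no $V_i$. So the closed set $V_0$ attached to $P_0$ is smaller than $V$. Restriction of functions to $\sigma^{-1}(V_0)$ is injective on $P_0$. Hence $P$ embeds in the sum of the $P_i$ and of its restriction to $\sigma^{-1}(V_0)$, to which the induction hypothesis applies. ∎

Suppose $K\neq k$ and choose a normal projective variety over $k$ with function field $K$. Each prime divisor $\nu$ gives an absolute value on $K$, trivial on $k$, which we extend to $\bar K$. For a $k$-vector space $E$ let $\|\cdot\|_\nu$ be the maximum norm on $\bar K\otimes_kE$ with respect to any $k$-basis of $E$.

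**Lemma 4.2** *Let $P$ be a finitely generated $K[\sigma]$-module and let $E_1,E_2$ be $k[\sigma]$-modules. Let $j_i:P\to K\otimes_kE_i$ be $K[\sigma]$-linear, with $j_1$ injective. Then there are constants $C_\nu$, equal to 1 for all but finitely many $\nu$, such that*
$$\|j_2\ell\|_\nu\le C_\nu\|j_1\ell\|_\nu\qquad(\ell\in\bar K\otimes_KP).$$

*Proof.* We may assume that $E_1$ is finitely generated. Let $O$ be the coordinate ring of a member of a finite affine open cover of our variety. The module $P_O=j_1^{-1}(O\otimes E_1)$ is finitely generated over $O[\sigma]$. Hence $j_2P_O\subset c^{-1}O\otimes E_2$ for some nonzero $c\in O$.

If $\nu$ meets this chart, its valuation ring $O_\nu\subset\bar K$ is flat over $O$. The inverse image of $O_\nu\otimes E_1$ is therefore $O_\nu\otimes_OP_O$. Scaling $\ell$ so that $\|j_1\ell\|_\nu=1$, we obtain the assertion with $C_\nu=|c|_\nu^{-1}$. ∎

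**Proposition 4.3** *The $k[\sigma]$-module $\mathcal E$ generated by all $\Psi_b$ is finitely generated.*

*Proof.* This is clear if $K=k$. Otherwise choose embeddings $j:Q_K\to K\otimes E$ and $j':Q'_K\to K\otimes E'$ by Lemma 4.1. Apply Lemma 4.2 to $j'\mu$ and $j\otimes j$ on $Q_K\otimes_KQ_K$, and then to $j$ and $j'\partial_i$ on $Q_K$. By (3.1),
$$\|j\psi_y\|_\nu^2\le C'_\nu\|j'\mu(\psi_y\otimes\psi_y)\|_\nu\le C'_\nu\max_i\|j'\partial_i\psi_y\|_\nu\le C_\nu\|j\psi_y\|_\nu .$$
The constants do not depend on $y$, and all but finitely many equal 1.

Hence $\|j\psi_y\|_\nu\le C_\nu$, and the same bound holds for every $j\Psi_b$. The elements of $K$ with $|\cdot|_\nu\le C_\nu$ for all $\nu$ form a finite-dimensional $k$-space $W$. So $\mathcal E$ embeds in the Noetherian module $W\otimes_kE$. ∎

By the *rank* of a function on $\mathcal B$ we mean the dimension of the span of its $\Gamma$-translates.

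**Corollary 4.4** *There is $C_0$ such that $b\mapsto\Psi_b(\phi)$ has rank at most $C_0$ for every $\phi\in B$.*

*Proof.* The group $\Gamma$ acts $k[\sigma]$-linearly on $\mathcal E$ by permuting the $\Psi_b$. Evaluation at $\phi\in B_0$ factors through the fibre of $\mathcal E$ at $\sigma(\phi)$. This fibre is a representation of $\Gamma$ whose dimension is at most the number $C_0$ of generators of $\mathcal E$.

Thus the minors of size $C_0+1$ of the matrix $(\Psi_{\gamma b}(\phi))_{\gamma,b}$ vanish for $\phi\in B_0$. They are terms, so by genericity they vanish for all $\phi\in B$. ∎

## 5. Construction of the cover

### 5.1. Block sums on the finite graphs

Let $\mathcal F$ be a set of representatives for $\Gamma\backslash\mathcal B$. Ranks are subadditive and submultiplicative. Moreover, a function of rank at most $C$ is zero if it vanishes on $\gamma\mathcal F$ for all words $\gamma$ of length at most $C$. Indeed, in the span of its translates consider the subspaces defined by this vanishing condition for the lengths $0,1,2,\dots$. They decrease strictly until they become $\Gamma$-invariant, and then they are zero.

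Let $\mathcal B_1$ be a finite set of blocks that detects vanishing in this way for a constant $C$ sufficiently large in terms of $C_0,N,m$. Represent each $y\in H$ by a sequence $y_n\in X_n$.

**Lemma 5.1** *For almost all $n$ there are linear forms $T_b$ on $\mathbf C^{X_n}$, $b\in\mathcal B$, with the following properties. Each $T_b$ is a sum of $|b|$ evaluations at vertices. The $T_b$ satisfy (3.2). For $\phi\in B_n$ the function $b\mapsto T_b(\phi)$ has rank at most $C_0$. In the ultraproduct, $T_b$ becomes $\Psi_b$.*

*Proof.* A function of rank at most $C_0$ is described by matrices of size at most $C_0$ satisfying the finitely many defining relations of $\Gamma$, together with finitely many vectors. So Corollary 4.4 and Łoś's theorem give, for almost all $n$ and every $\phi\in B_n$, a function $b\mapsto T_b(\phi)$ of rank at most $C_0$ that agrees with $\sum_{y\in b}\phi(y_n)$ on $\mathcal B_1$ and on the adjacent blocks. It is unique, and the same uniqueness gives the last assertion. Extend $T_b$ linearly. Then $T_b(1)=|b|$, and (3.2) holds everywhere because it holds on $\mathcal B_1$.

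A linear form $T$ with $T(1)=a$ is a sum of $a$ evaluations if and only if it satisfies the identity of Frobenius (see [2])
$$\sum_{\pi\in S_{a+1}}\operatorname{sgn}(\pi)\prod_{\text{cycles }\kappa\text{ of }\pi}T\Bigl(\prod_{i\in\kappa}f_i\Bigr)=0.$$
For sufficiency take all $f_i=\delta_x$, which gives $T(\delta_x)\in\{0,\dots,a\}$. For $T=T_b$ and $f_i\in B_n$, the left side has bounded rank on each $\Gamma$-orbit and vanishes on $\mathcal B_1$. It therefore vanishes identically. ∎

We also regard $T_b$ as a multiset of vertices of $G_n$. The function $b\mapsto T_b(\phi)$ takes finitely many values, and its translates are determined by their restrictions to $\mathcal B_1$. So $\Gamma$ acts on their span through a finite group.

By Jordan's theorem [4, (36.13)], a finite linear group of degree at most $C_0$ over $\mathbf C$ has an abelian subgroup of index at most some $J(C_0)$. Replace $\Gamma$ by the intersection of its finitely many subgroups of index at most $J(C_0)$. Its commutators then fix all $T_b$, hence all $\Psi_b$, and so they are trivial.

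We may therefore assume $\Gamma=\mathbf Z^r$, and we write the action additively. Here and below we enlarge $\mathcal F$ when we shrink $\Gamma$. Put
$$\Lambda_n=\{c\in\mathbf Z^r:T_{c+b}=T_b\text{ for all }b\},\qquad Z_n=\mathbf Z^r/\Lambda_n.$$
The group $Z_n$ is finite. A fixed $c\ne0$ lies outside $\Lambda_n$ for almost all $n$.

### 5.2. Separating the points of a block

Let $Z$ and $M$ be the ultraproducts of the groups $Z_n$ and of their character groups $M_n$. The group algebra $R=L[M]$ is an algebra of functions on $Z$. For $a\in Z$ we have a multiset $T_{a+b}$ in $X$. For $f\in\mathcal A$ the rank bound shows that
$$\tau_b(f):a\longmapsto T_{a+b}(f)$$
belongs to $R$. Translation by $c\in\mathbf Z^r$ is the automorphism $\theta^c:\chi\mapsto\chi(c)\chi$ of $R$, and $\tau_{c+b}=\theta^c\tau_b$.

Write $b'\sim b$ if $n_{bb'}>0$; this includes $b'=b$. A general linear combination $t\in\mathcal A$ of the elements of a suitable test set is injective on $\bigcup_{b'\sim b}b'$ for every $b$. Let $M^0\subset M$ be generated by the finitely many characters occurring in
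$$\tau_b\bigl(t^i\cdot A(t^j)\bigr)\qquad(b\in\mathcal F,\ 0\le i\le2m,\ 0\le j\le e).$$
Replacing $\mathbf Z^r$ by the common kernel of the torsion elements of $M^0$ divides $M$ by this torsion subgroup. So we may assume that $M^0$ is free, with basis $\chi_1,\dots,\chi_v$.

Put $R_0=L[M^0]$. Let $\mathbb F$ be its field of fractions, and $\bar R_0$ its integral closure in $\bar{\mathbb F}$. The ring $R$ is free over $R_0$.

Let $P_b\in R_0[U]$ be the monic polynomial whose roots at $a\in Z$ are the values of $t$ on $T_{a+b}$. The discriminant $D_b$ of $\prod_{b'\sim b}P_{b'}$ satisfies $D_b(0)\ne0$. Let $\mathbb G$ be the set of pairs $(b,z)$ with $b\in\mathcal B$ and $z\in\bar{\mathbb F}$ a root of $P_b$.

For $f\in\mathcal A$ solve the system
$$\sum_{j<|b|}u_j\,\tau_b(t^{i+j})=\tau_b(t^if)\qquad(0\le i<|b|)$$
in $R[D_b^{-1}]$. This is possible because its determinant is the discriminant of $P_b$. Put $\pi_{b,z}(f)=\sum_ju_jz^j$.

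**Lemma 5.2** *The $\pi_{b,z}$ are algebra homomorphisms $\mathcal A\to\bar R_0\otimes_{R_0}R$, with $\sum_z\pi_{b,z}=\tau_b$. For each $(b,z)$ there is a unique multiset of $e$ pairs $(b',z')$ with $b'\sim b$ such that*
$$\pi_{b,z}(Af)=\sum_{(b',z')}\pi_{b',z'}(f)\qquad(f\in\mathcal A).\tag{5.1}$$
*With these pairs as the neighbours of $(b,z)$, the graph $\mathbb G$ is isomorphic to $H$ with its added loops.*

*Proof.* Let $S$ be generated over $R_0[D_b^{-1}]$ by the roots of all $P_{b'}$ with $b'\sim b$. By a *point* we mean a pair $(\zeta,a)$, where $a\in Z$, $D_b(a)\ne0$, and the homomorphism $\zeta:S\to L$ extends evaluation at $a$.

An element of $S\otimes_{R_0}R$ that vanishes at all points is zero. Indeed, the trace to $R[D_b^{-1}]$ of any of its multiples vanishes wherever $D_b$ does not, hence is zero, and the trace form is nondegenerate.

At a point, the roots of $P_{b'}$ correspond bijectively to the elements of $T_{a+b'}$. By interpolation, $\pi_{b',z'}$ becomes evaluation at the element corresponding to $z'$. This proves that $\pi_{b,z}$ is a homomorphism, that $\pi_{b,z}(t)=z$, and that $\sum_z\pi_{b,z}=\tau_b$.

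The power sums of the $\pi_{b,z}(f)$ lie in $R$, so these elements are integral over $R$. Now $R$ is a union of smooth $R_0$-algebras $L[M']$ with $M'$ finitely generated. Integral closure commutes with smooth base change [7, 6.14.4]. Hence $\pi_{b,z}(f)\in\bar R_0\otimes_{R_0}R$.

By (3.2) the neighbours of an element of $T_{a+b}$ lie in the $T_{a+b'}$ with $b'\sim b$. At each point they single out the unique multiset satisfying
$$\pi_{b,z}(A(t^j))=\sum_{(b',z')}(z')^j\qquad(1\le j\le e).\tag{5.2}$$
By the choice of $M^0$, both sides belong to the domain $S$. There are only finitely many multisets, so one of them satisfies (5.2) identically. It then satisfies (5.1) at every point, hence identically.

Finally, extend evaluation at $a=0$ to a homomorphism $\bar R_0\to L$. Since all $D_b(0)$ are nonzero, this gives a bijection $\mathbb G\to H$. It preserves adjacency by (5.1). ∎

### 5.3. The periodic graph

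We transfer Lemma 5.2 to almost all $n$. For $b\in\mathcal F$ and $\phi\in B$, the element $\pi_{b,z}(\phi)$ is a finite sum of characters multiplied by integral algebraic functions of $\chi_1,\dots,\chi_v$. The existence of such an expression of given size, including the equations of integrality, is a first order condition once $Z_n$, $M_n$ and the $T_b$ are added to our structures. By saturation the size is bounded independently of $\phi$.

Choose such expressions for all $\phi\in B_n$. For any given $\phi,\phi'\in B$, the identities of Lemma 5.2 follow from finitely many relations between characters and finitely many polynomial identities. Saturation again bounds their size, and Łoś's theorem applies.

We thus obtain the identities of Lemma 5.2 for almost all $n$, with $\mathcal A$, $R$, $R_0$ replaced by
$$\mathbf C^{X_n},\qquad\mathbf C[M_n],\qquad R_{0,n}=\mathbf C[x_1^{\pm1},\dots,x_v^{\pm1}].$$
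Here $R_{0,n}$ maps to $\mathbf C[M_n]$ by $x_j\mapsto\chi_{j,n}$. The data for $c+b$ are obtained from those for $b\in\mathcal F$ by applying $\theta^c$, where $\theta^cx_j=\chi_{j,n}(c)x_j$.

Let $\mathbb G_n$ be the graph defined by (5.2). Like $\mathbb G$, it is undirected, simple apart from loops, and connected. Distances within a block, and between any two fixed blocks, are bounded independently of $n$. Indeed, up to translation each of these properties is witnessed by a finite configuration of roots.

Choose a homomorphism $\varepsilon:\bar R_{0,n}\to\mathbf C$ with $\varepsilon(x_j)=1$. Composing $\pi_{b,z}$ with $\varepsilon$ and with evaluation at $0\in Z_n$ gives a character of $\mathbf C^{X_n}$, that is, a vertex $p(b,z)\in X_n$. By (5.1) the map $p:\mathbb G_n\to G_n$ is a cover. It maps the vertices over $b$ onto the multiset $T_b$.

It remains to lift the action of $\mathbf Z^r$ from the blocks to the vertices. By Puiseux's theorem the absolute Galois group of $\mathbf C((x_1))\cdots((x_v))$ is $\hat{\mathbf Z}^v$. Hence all roots of all $P_b$ lie in the field
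$$\mathbf C((x_1^{1/m!}))\cdots((x_v^{1/m!})).$$
Choose characters $\xi_j$ of $\mathbf Z^r$ with $\xi_j^{m!}=\chi_{j,n}$. Let $\gamma_c$ be the automorphism of this field that multiplies each $x_j^{1/m!}$ by $\xi_j(c)$. It extends $\theta^c$. Therefore
$$c\cdot(b,z)=(c+b,\gamma_cz)$$
preserves (5.2). This defines a free action of $\mathbf Z^r$ on $\mathbb G_n$ with at most $m|\mathcal F|$ orbits.

For $c\in m!\Lambda_n$, both $\gamma_c$ and the automorphism $\theta^c$ of $\mathbf C[M_n]$ are trivial. So $p$ factors through
$$\tilde G_n=(m!\Lambda_n)\backslash\mathbb G_n.$$
After deleting loops this is a simple graph for almost all $n$, because $\Lambda_n$ has no short nonzero vectors.

An element $a\in Z_n$ is determined by the multisets $T_{a+b}$ with $b\in\mathcal B_1$. Since $p$ does not increase distances, they all lie in one ball of bounded radius in $G_n$. Hence $|Z_n|=O(|X_n|)$, and
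$$|\tilde G_n|\le m|\mathcal F|\,(m!)^r\,|Z_n|=O(|X_n|).\tag{5.3}$$
The fibres of a finite cover of a connected graph all have the same size, since this size is a harmonic function. So (5.3) bounds the degree of $\tilde G_n\to G_n$.

We can now state the main theorem.

**Theorem 5.3** *For all $N$ and $d$ there is a constant $C=C(N,d)$ with the following property. Every finite connected simple graph $G$ of maximum degree at most $d$ with an $N$-product eigenbasis has a connected cover $\tilde G\to G$ of degree at most $C$ such that an abelian group of automorphisms of $\tilde G$ acts freely on its vertices with at most $C$ orbits. In particular, $\tilde G$ is a Schreier graph of a group with an abelian normal subgroup of index at most $C!$.*

*Proof.* Otherwise choose for each $n$ a graph $G_n$ for which the constant $n$ does not suffice. Then $|X_n|>n$, since $G_n$ is a cover of itself on which the trivial group acts freely. The construction above gives, for almost all $n$, a cover with bounds independent of $n$. This is a contradiction.

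For the last assertion let $\tilde Z$ be the abelian group and $c\le C$ its number of orbits. An orbit of edges is either a matching between two orbits of vertices or the graph of a translation of one orbit. In either case it defines a permutation that commutes with $\tilde Z$ and fixes the remaining vertices. These permutations generate a subgroup of $\tilde Z\wr S_c$ whose Schreier graph is $\tilde G$. ∎

By Theorem 1.2 the last assertion fails for $G$ itself, already for $N=d=4$. Properties that descend along covers do hold for $G$. For example, $\tilde G$ has at most $Cd$ orbits of edges, so a ball of radius $\rho$ in $G$ has at most $C(2\rho+1)^{Cd}$ vertices. In particular, along any family of expanders of bounded degree, the least $N$ for which an $N$-product eigenbasis exists tends to infinity.
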